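\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IB}{\mathbb B}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathcal{S}t}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mesh}{mesh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

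\title[Universal nowhere dense sets without local compactness]{Universal nowhere dense subsets of Hilbert manifolds and of completely metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal nowhere dense set, spongy set, Hilbert manifold, N\"obeling manifold, compressible space, strong local homogeneity}
\subjclass[2020]{57N20, 54E52, 54F15}

\begin{document}
\begin{abstract}
We extend the theorem of Banakh and Repov\v s on spongy sets to manifolds modeled on Hilbert spaces of arbitrary weight: spongy sets exist, are unique up to an ambient homeomorphism, and are universal nowhere dense sets. We also characterize, by a simple local condition, all completely metrizable spaces in which every open set $O$ has a nowhere dense subset that is universal under the homeomorphisms supported in $O$. As a consequence, all Hilbert and N\"obeling manifolds contain universal nowhere dense and universal meager sets. Finally, we construct a strongly locally homogeneous Peano continuum with no universal nowhere dense set.
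\end{abstract}
\maketitle

\section{Introduction}

This paper is about universal nowhere dense sets in spaces that need not be locally compact and need not be manifolds. Following \cite{BR}, we call a nowhere dense set $N\subset X$ {\em universal} if every nowhere dense subset of $X$ is carried into $N$ by some homeomorphism of $X$. Universal meager sets are defined likewise. An {\em $E$-manifold} is a paracompact Hausdorff space covered by open sets that admit open embeddings in $E$.

The classical examples are the Cantor set in the interval, the Sierpi\'nski carpet in the square, and their analogues in higher dimensions. The carpets were characterized by Whyburn \cite{Why} and Cannon \cite{Can}. Banakh and Repov\v s \cite[Theorem 1.3]{BR} constructed and characterized universal nowhere dense sets, called spongy sets, in all manifolds modeled on the cubes $[0,1]^n$, $n\le\w$. They treated meager sets in \cite{BR2} and Menger manifolds in \cite{BR3}. All these spaces are locally compact, and the method rests on decompositions into compact sets with non-empty interior.

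The question has returned in set theory. Zapletal \cite{Zap} says that the nowhere dense ideal of $X$ has {\em cofinal orbits} if for every nowhere dense $A\subset X$ some nowhere dense set is universal under the homeomorphisms fixing $A$ pointwise. He shows that this yields well-ordered choice in the associated permutation model, and notes that the property is often an open problem for specific spaces. Young \cite{You} established it for finite-dimensional manifolds and the Cantor set, and left infinite-dimensional spaces open.

Our first result carries all three statements of \cite[Theorem 1.3]{BR} over to Hilbert manifolds. Let $E$ be a real Hilbert space with closed unit ball $\IB$ and unit sphere $\IS$.

\begin{definition}
A {\em tame ball} in an $E$-manifold $M$ is a closed set $K\subset M$ such that $(O,K)$ is homeomorphic to $(E,\IB)$ for some open set $O\supset K$.
\end{definition}

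As in \cite{BR}, a family of sets is {\em vanishing} if, for every open cover $\U$ of the space, those of its members that lie in no element of $\U$ form a locally finite family.

\begin{definition}
A closed nowhere dense set $S\subset M$ is {\em spongy} if the components of $M\setminus S$ are the interiors of the members of a disjoint vanishing family of tame balls.
\end{definition}

\begin{theorem}\label{main1}
Let $M$ be a manifold modeled on an infinite-dimensional Hilbert space of any weight.
\begin{enumerate}
\item Every nowhere dense set in $M$ can be enlarged to a spongy set.
\item For all spongy sets $S,S'\subset M$ there is a homeomorphism $h$ of $M$ with $h(S)=S'$.
\item Every spongy set is a universal nowhere dense set in $M$.
\end{enumerate}
\end{theorem}

By Toru\'nczyk's theorem \cite{Tor}, this covers manifolds modeled on all infinite-dimensional Fr\'echet spaces.

For the existence of universal sets no manifold structure is needed. Given an open set $O\subset X$, let $\HH(O)$ be the group of homeomorphisms of $X$ that are the identity on $X\setminus O$.

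\begin{definition}
A set $B\subset O$ is {\em avoidable in $O$} if for every nowhere dense $F\subset X$ there is $h\in\HH(O)$ with $h(F)\cap B=\emptyset$. The space $X$ is {\em compressible} if every non-empty open set $O$ contains a non-empty open set that is avoidable in $O$.
\end{definition}

\begin{theorem}\label{main2}
For a completely metrizable space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is compressible;
\item every open set $O\subset X$ has a nowhere dense subset $N$ such that each nowhere dense subset of $O$ is carried into $N$ by some $h\in\HH(O)$.
\end{enumerate}
They imply that
\begin{enumerate}
\item[(3)] $X$ contains a universal nowhere dense set and a universal meager set;
\item[(4)] the nowhere dense ideal of $X$ has cofinal orbits.
\end{enumerate}
If $X$ is locally connected, then {\rm(4)} is equivalent to {\rm(1)}.
\end{theorem}

The general theorem \cite[Theorem 9.2]{BR} obtains a universal nowhere dense set in a strongly locally homogeneous completely metrizable space from a tame family of compact, locally shrinkable sets with non-empty interiors. Such a family has a member in every non-empty open set, and its local shift property makes $X$ compressible at once. So Theorem~\ref{main2} removes homogeneity, compactness and shrinkability from that existence result.

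For $0\le n<m$ let $N^m_n$ be the N\"obeling space of all points of $\IR^m$ with at most $n$ rational coordinates.

\begin{corollary}\label{cor}
Every manifold modeled on a Hilbert space or on a N\"obeling space $N^m_n$ has the properties {\rm(1)--(4)} of Theorem~\ref{main2}.
\end{corollary}

For N\"obeling manifolds we prove no counterpart of the uniqueness statement in Theorem~\ref{main1}.

Recall that $X$ is {\em strongly locally homogeneous} if the orbit $\HH(O)x$ is a neighborhood of $x$ whenever $O$ is open and $x\in O$. One might hope that this familiar property could replace compressibility. It cannot, even for compact spaces.

\begin{theorem}\label{main3}
There is a strongly locally homogeneous Peano continuum that contains no universal nowhere dense set.
\end{theorem}

Nor can completeness be dropped from Theorem~\ref{main2}; see Remark~\ref{r:incomplete}.

Theorem~\ref{main2} is proved in Section~\ref{s:main2}, after preparations in Sections~\ref{s:lim} and \ref{s:tree}, and Corollary~\ref{cor} in Section~\ref{s:ex}. Theorem~\ref{main1} is proved in Section~\ref{s:main1}. Its proof replaces the decomposition spaces of \cite{BR} by a back-and-forth construction in $M$ itself, prepared in Sections~\ref{s:shrink} and \ref{s:match}. Theorem~\ref{main3} is proved in Section~\ref{s:main3}.

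\section{Vanishing families and limits of homeomorphisms}\label{s:lim}

All metrics generate the given topology, and $\IN=\w\setminus\{0\}$. In a metric space $(X,d)$ we write $O_d(x,\e)$ for an open ball, $\mesh\F$ for the supremum of the diameters of the members of $\F$, and $d(f,g)$ for the uniform distance between two maps. The union of the members of $\F$ that meet a set $A$ is denoted by $\St(A,\F)$. A family is {\em discrete} if every point has a neighborhood meeting at most one of its members. We use without comment that metrizable spaces are collectionwise normal, and that manifolds modeled on completely metrizable spaces are completely metrizable; see \cite{En}.

Whatever the metric, a family is vanishing if and only if for each $\e>0$ its members of diameter $\ge\e$ form a locally finite family. For necessity, take a cover of mesh $<\e$. For sufficiency, note that a set of diameter $<\e$ meeting $O_d(x,\e)$ lies in $O_d(x,2\e)$.

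Call a sequence of maps $f_n:X\to X$ {\em locally Cauchy} if for all $x\in X$ and $\e>0$ there are $k$ and a neighborhood $O_x$ of $x$ such that $d(f_l(y),f_k(y))\le\e$ for all $y\in O_x$ and $l\ge k$.

\begin{lemma}\label{l:lim}
Let $h_n$ be homeomorphisms of a complete metric space. If $(h_n)$ and $(h_n^{-1})$ are locally Cauchy, then their pointwise limits are mutually inverse homeomorphisms.
\end{lemma}

\begin{proof}
The limit $f$ of a locally Cauchy sequence of continuous maps $f_n$ is continuous, and $f_n(x_n)\to f(x)$ whenever $x_n\to x$. So we may pass to the limit in $h_n(h_n^{-1}(x))=x=h_n^{-1}(h_n(x))$.
\end{proof}

\begin{lemma}\label{l:glue}
Let $\W$ be a disjoint vanishing family of open sets in a metric space, and let $h_W\in\HH(W)$ for $W\in\W$. The map $h$ equal to $h_W$ on each $W$ and to the identity elsewhere is a homeomorphism.
\end{lemma}

\begin{proof}
Using only the sets $W$ of diameter $\ge\e$ we get a map that is $\e$-close to $h$ and is continuous by local finiteness. The same applies to $h^{-1}$.
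\end{proof}

We say that $h$ is {\em glued} from the maps $h_W$.

\begin{lemma}\label{l:pack}
Let $W$ be open in a metric space, let $\e>0$, and let a non-empty set $B(O)\subset O$ be assigned to each non-empty open $O\subset W$. There are discrete families $\OO_n$, $n\in\IN$, of non-empty open sets with closures in $W$ such that
\begin{enumerate}
\item $\mesh\OO_n\le2^{-n}\e$;
\item $O'\cap B(O)=\emptyset$ whenever $O\in\OO_m$, $O'\in\OO_n$ and $m<n$;
\item the sets $B(O)$, $O\in\bigcup_n\OO_n$, form a disjoint vanishing family whose union $V$ is dense in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_n$ be $W$ minus the closure of the union of the sets $B(O)$ chosen before step $n$. Take a maximal $2^{-n}\e$-separated subset of $R_n$. Let $\OO_n$ consist of one open ball around each of its points, of radius $\le2^{-n-2}\e$ and with closure in $R_n$. Only the density of $V$ needs proof. A point of $W\setminus\bar V$ would belong to every $R_n$, and so would be within $2^{-n+1}\e$ of $V$ for every $n$, which is impossible.
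\end{proof}

\section{Trees of open sets in compressible spaces}\label{s:tree}

In this section $X$ is a compressible space with a complete metric $d\le1$.

\begin{lemma}\label{l:children}
For every open $W\subset X$ and $\e>0$ there is a disjoint vanishing family of non-empty open sets, of mesh $\le\e$ and with closures in $W$, such that its union $V$ is dense in $W$ and every closed subset of $X$ contained in $V$ is avoidable in $W$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:pack} with $B(O)$ open and avoidable in $O$, and take the family in (3). Let $C\subset V$ be closed in $X$, and put
$$\OO'=\{O\in\textstyle\bigcup_n\OO_n:B(O)\cap C\ne\emptyset\}.$$
This family is locally finite. Otherwise, since the $\OO_n$ are discrete and their meshes tend to zero, there is a point $x$ each of whose neighborhoods contains infinitely many members of $\OO'$. Then $x\in C$, so some $B(O)$ is a neighborhood of $x$. This contradicts the disjointness in (3).

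Let $F$ be nowhere dense. Put $\psi_0=\id$ and $\psi_n=\phi_n\psi_{n-1}$, where $\phi_n$ is glued from maps $\phi_O\in\HH(O)$, $O\in\OO'\cap\OO_n$, satisfying $\phi_O(\psi_{n-1}(F))\cap B(O)=\emptyset$. We have $d(\psi_n,\psi_{n-1})\le2^{-n}\e$. The sequence $\psi_n^{-1}=\phi_1^{-1}\cdots\phi_n^{-1}$ is eventually constant near each point, because $\OO'$ is locally finite. By Lemma~\ref{l:lim}, $\psi=\lim\psi_n$ belongs to $\HH(W)$.

If $O\in\OO'\cap\OO_n$, then $\psi^{-1}=\psi_n^{-1}$ on $B(O)$ by (2), so $\psi^{-1}(B(O))$ misses $F$. Hence $\psi(F)\cap C=\emptyset$.
\end{proof}

Fix a non-empty open set $O\subset X$ and put $\T_0=\{O\}$. Apply Lemma~\ref{l:children} with $\e=2^{-k-1}$ to every $W\in\T_k$, and let $\T_{k+1}$ be the union of the resulting families. Write
$$V_k=\textstyle\bigcup\T_k,\qquad G=\bigcap_kV_k,\qquad \T=\bigcup_k\T_k.$$
Then:
\begin{enumerate}
\item[(T1)] $\T_k$ is a disjoint vanishing family of mesh $\le2^{-k}$, and $V_k$ is dense in $O$;
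\item[(T2)] the closure of each member of $\T_{k+1}$ lies in a member of $\T_k$;
\item[(T3)] if $C\subset V_{k+1}$ is closed in $X$ and $W\in\T_k$, then $C\cap W$ is avoidable in $W$.
\end{enumerate}
The vanishing property follows by induction, as a member of $\T_{k+1}$ of diameter $\ge\e$ lies in a member of $\T_k$ of diameter $\ge\e$. For (T3), note that $C\cap W=C\setminus\bigcup(\T_k\setminus\{W\})$ is closed.

The whole family $\T$ is vanishing. Any two of its members are nested or disjoint, and each lies in only finitely many others. So the maximal members of any subfamily of $\T$ form a disjoint vanishing family with the same union, to which Lemma~\ref{l:glue} applies.

\begin{lemma}\label{l:sigma}
If $D_n\subset G$, $n\in\IN$, are closed in $X$, then $\bigcup_nD_n$ is avoidable in $O$.
\end{lemma}

\begin{proof}
Let $F$ be nowhere dense and $\psi_0=\id$. Given $\psi_{n-1}$, let $\W_n$ consist of the maximal sets among those $W\in\T$ that miss $\bigcup_{i<n}D_i$ and satisfy
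\begin{equation}\label{e:small}
\diam W\le2^{-n},\qquad\diam\psi_{n-1}^{-1}(W)\le2^{-n}.
\end{equation}
This family covers $G\setminus\bigcup_{i<n}D_i$. By (T3), there are maps $\phi_W\in\HH(W)$, $W\in\W_n$, moving $\psi_{n-1}(F)$ off $D_n\cap W$. Glue them to $\phi_n$ and put $\psi_n=\phi_n\psi_{n-1}$.

Then $\psi_n^{-1}=\psi_{n-1}^{-1}$ on $\bigcup_{i<n}D_i$, and by induction $\psi_n^{-1}(\bigcup_{i\le n}D_i)$ misses $F$. By \eqref{e:small}, both $(\psi_n)$ and $(\psi_n^{-1})$ are uniformly Cauchy. The limit $\psi\in\HH(O)$ moves $F$ off every $D_n$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{s:main2}

If (2) holds, then $O\setminus\bar N$ is avoidable in $O$, which gives (1).

Assume (1), fix a non-empty open set $O$, and keep the notation of Section~\ref{s:tree}. To prove (2) we construct a dense open set $U\subset O$ that is avoidable in $O$; then $N=O\setminus U$ is as required.

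By induction we choose homeomorphisms $a_k$ and closed sets $C_0\subset C_1\subset\cdots$ such that, for $h_0=\id$ and $h_{k+1}=h_ka_k$,
\begin{enumerate}
\item[(a)] $a_k$ is glued from maps $a_{k,W}\in\HH(W)$, $W\in\T_k$;
\item[(b)] $C_k\subset h_k(V_{k+1})$;
\item[(c)] $d(x,\Int C_{k+1})\le2^{-k}$ for all $x\in O$.
\end{enumerate}
Start with $C_0=\emptyset$, and suppose $h_k$ and $C_k$ are given. By (b) and (T3), for each $W\in\T_k$ some $a_{k,W}\in\HH(W)$ moves the nowhere dense set $O\setminus V_{k+2}$ off $h_k^{-1}(C_k)\cap W$. Then $C_k$ lies in $h_{k+1}(V_{k+2})$, which is a dense open subset of $O$. Take a maximal $2^{-k}$-separated subset of this open set. Obtain $C_{k+1}$ by adding to $C_k$ closed balls around its points, of positive radii $\le2^{-k-2}$ and contained in $h_{k+1}(V_{k+2})$.

The set $U=\bigcup_k\Int C_k$ is open and dense in $O$. The sequence $(h_k)$ need not converge. We isolate the points at which it may diverge or may converge to a point of $U$. For $j,k\in\w$ put
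$$Z_{j,k}=\bigcup\{\overline W:W\in\T_k,\ \diam h_k(W)\ge2^{-j}\},$$
$$Z_j=\bigcap_{k\in\w}Z_{j,k},\qquad P_j=\bigcap_{k\ge j}h_k^{-1}(C_k).$$
The set $Z_{j,k}$ is closed because $h_k(\T_k)$ is vanishing. Thus $Z_j$ and $P_j$ are closed, and they lie in $G$ by (T2) and (b).

Let $F$ be a closed nowhere dense set. We must move it off $U$ by an element of $\HH(O)$. By Lemma~\ref{l:sigma} we may assume that
\begin{equation}\label{e:miss}
F\cap\bigcup_{j\in\w}(Z_j\cup P_j)=\emptyset.
\end{equation}
Let $b_k$ be glued from only those maps $a_{k,W}$ for which $W$ meets $F$. Put $g_0=\id$ and $g_{k+1}=g_kb_k$.

\begin{claim}\label{c:agree}
We have $g_k=h_k$ on $Y_k=F\cup\St(F,\T_k)$.
\end{claim}

\begin{proof}
The maps $a_k$ and $b_k$ agree on $Y_k$ and map it onto itself. Since $Y_{k+1}\subset Y_k$, the claim follows by induction.
\end{proof}

\begin{claim}
The sequence $(g_k)$ converges pointwise to some $g\in\HH(O)$.
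\end{claim}

\begin{proof}
We have $d(g_{k+1}^{-1},g_k^{-1})=d(b_k^{-1},\id)\le2^{-k}$. By Lemma~\ref{l:lim} it remains to show that $(g_k)$ is locally Cauchy. For $l\ge k$, the map $b_l$ preserves every member of $\T_k$ and is the identity off $\St(F,\T_k)$.

If $x\notin F$, then for large $k$ some neighborhood of $x$ misses $\St(F,\T_k)$. On that neighborhood $g_l=g_k$ for all $l\ge k$.

Let $x\in F$ and $j\in\w$. By \eqref{e:miss}, $X\setminus Z_{j,k}$ is a neighborhood of $x$ for some $k$. Take $y$ in this neighborhood and $l\ge k$. Either $g_l(y)=g_k(y)$, or $y$ lies in a set $W\in\T_k$ that meets $F$. In the second case both $g_l(y)$ and $g_k(y)$ belong to $g_k(W)$. By Claim~\ref{c:agree} this set equals $h_k(W)$, whose diameter is $<2^{-j}$.
\end{proof}

Suppose that $x\in F$ and $g(x)\in\Int C_i$ for some $i$. Then $h_k(x)=g_k(x)\in C_i\subset C_k$ for all large $k$. So $x$ belongs to some $P_j$, contrary to \eqref{e:miss}. Therefore $g(F)\cap U=\emptyset$, and (2) is proved.
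\smallskip

Next we derive (3). Taking $O=X$ in (2) gives a universal nowhere dense set. For meager sets we use nested families, as in \cite{BR2}. Repeat the construction of Section~\ref{s:tree} with $O=X$, but apply Lemma~\ref{l:children} to a dense open subset of $W$ that is avoidable in $W$, instead of to $W$ itself. Then $G\cap W$ is avoidable in $W$ for every $W\in\T$, and $X\setminus G$ is meager.

Let $\emptyset=F_0\subset F_1\subset\cdots$ be closed nowhere dense sets, and let $\psi_0=\id$. Suppose $\psi_{n-1}(F_{n-1})$ misses $G$. Consider the maximal sets among those $W\in\T$ that miss $\psi_{n-1}(F_{n-1})$ and satisfy \eqref{e:small}. They cover $G$. Glue $\phi_n$ from maps in these groups $\HH(W)$ that move $\psi_{n-1}(F_n)$ off $G\cap W$, and put $\psi_n=\phi_n\psi_{n-1}$. Then $\psi_n(F_n)$ misses $G$ and $\psi_n=\psi_{n-1}$ on $F_{n-1}$. The limit homeomorphism carries $\bigcup_nF_n$ into $X\setminus G$. So $X\setminus G$ is a universal meager set.

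To derive (4), given a nowhere dense set $A$, apply (2) to $O=X\setminus\bar A$ and take $N\cup\bar A$.

Finally, let $X$ be locally connected and satisfy (4), and let $O\ne\emptyset$ be open. If $O$ contains an isolated point, that point is avoidable in $O$. Otherwise take a component $W$ of $O$ and a point $w\in W$. Let $N$ be given by (4) for the nowhere dense set $A=\partial W\cup\{w\}$. A homeomorphism fixing $A$ pointwise preserves the component $W$ of $X\setminus\partial W$, and it remains a homeomorphism when redefined as the identity off $W$. Hence $W\setminus\bar N$ is avoidable in $O$, and (1) holds. \qed

\section{Compressibility of Hilbert and N\"obeling manifolds}\label{s:ex}

Here we prove Corollary~\ref{cor}. Compressibility need only be tested on open sets whose closures lie in a chart, so it suffices to treat the model spaces.

Let $O$ be an open subset of a Hilbert space containing the open ball of radius $4r$ around a point. Let $B$ be the concentric open ball of radius $r$. Given a nowhere dense set $F$, pick $c\in B\setminus\bar F$ and put
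$$f(x)=c+\mu(\|x-c\|)(x-c),$$
where $\mu$ is continuous and non-decreasing, equals $\delta>0$ on $[0,2r]$, and equals $1$ on $[3r,\infty)$. Then $f\in\HH(O)$, and $f^{-1}(F)\cap B=\emptyset$ for small $\delta$.

For N\"obeling spaces we need special cut-off functions. Let $Y$ be the set of points of $\IR^{m-1}$ with at most $n$ rational coordinates.

\begin{lemma}\label{l:tau}
For disjoint closed sets $A_0,A_1\subset Y$ there is a continuous $\tau:Y\to[0,1]$ that equals $i$ on $A_i$ and is rational at every point with exactly $n$ rational coordinates.
\end{lemma}

\begin{proof}
Let $Y_1,Y_2,\dots$ be the traces on $Y$ of the distinct affine subspaces obtained by giving rational values to $n$ coordinates. They are closed, zero-dimensional and pairwise disjoint. Start with a continuous $\tau_0:Y\to\IR$ equal to $-1$ on $A_0$ and to $2$ on $A_1$.

On $Y_j$ the function $\tau_{j-1}$ is $2^{-j}$-close to a locally constant function with rational values. Extend the difference by zero over $\bigcup_{i<j}Y_i$, and then over $Y$ by Tietze's theorem. This gives a function $\tau_j$ with $|\tau_j-\tau_{j-1}|\le2^{-j}$ that is rational on $Y_j$ and agrees with $\tau_{j-1}$ on the earlier $Y_i$. Put $\tau=\max\{0,\min\{1,\lim\tau_j\}\}$.
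\end{proof}

Let an open set $O\subset N^m_n$ contain the trace of a non-empty open box $\prod_iJ_i$. Choose non-degenerate compact intervals $I_i\subset J_i$. We show that $B=N^m_n\cap\prod_iI_i$, which has non-empty interior, is avoidable in $O$.

Given a nowhere dense set $F$, choose a non-degenerate box $\prod_iI_i'\subset\prod_iI_i$ missing $F$. Let $\phi_i$ be an increasing piecewise linear homeomorphism of $\IR$ with rational coefficients that is the identity off $J_i$ and maps $I_i$ into $I_i'$. Write a point of $\IR^m$ as $(x_i,x')$, where $x'$ lists the other coordinates. Take $\tau$ from Lemma~\ref{l:tau}, equal to $1$ on $Y\cap\prod_{l\ne i}I_l$ and to $0$ off $\prod_{l\ne i}J_l$. Define a homeomorphism of $\IR\times Y$ by
$$f_i(x_i,x')=\big((1-\tau(x'))x_i+\tau(x')\phi_i(x_i),\,x'\big).$$
It preserves $N^m_n$. Indeed, if $x'$ has fewer than $n$ rational coordinates, then the fiber of $N^m_n$ over $x'$ is $\IR$. Otherwise that fiber is the set of irrationals, and $f_i$ acts on it by a piecewise linear homeomorphism with rational coefficients.

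Thus $f=f_m\cdots f_1$ belongs to $\HH(O)$ and maps $B$ into $\prod_iI_i'$. So $f^{-1}(F)\cap B=\emptyset$. \qed

\section{Shrinking vanishing families of tame balls}\label{s:shrink}

In Sections~\ref{s:shrink}--\ref{s:main1}, $M$ is a manifold modeled on an infinite-dimensional Hilbert space $E$. We use three classical facts, valid for every weight; see also \cite{BP,Tor}.
\begin{enumerate}
\item[(H1)] $\IB$ and $\IS$ are homeomorphic to $E$ \cite{Klee}. In particular, $\IS$ is a retract of $\IB$.
\item[(H2)] Every contractible $E$-manifold is homeomorphic to $E$ \cite{HS}.
\item[(H3)] Every homeomorphism between $Z$-sets of $E$ extends to a homeomorphism of $E$ \cite{And,Chap}.
\end{enumerate}
The only $Z$-sets we need are closed collared sets.

For a continuous $t:\IS\to(1,\infty)$ put $T(t)=\{r\theta:\theta\in\IS,\ 0\le r\le t(\theta)\}$. A partition of unity on $\IS$ shows that these closed sets form a neighborhood base of $\IB$ in $E$.

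Let $K$ be a tame ball and $O\supset K$ an open set. Choose $T(t)$ inside a closed neighborhood of $K$ in $M$ that lies both in $O$ and in the chart of $K$, and reparametrize the rays. This identifies a neighborhood of $K$ with $E$ so that $K=\IB$, while $2\IB$ is closed in $M$ and lies in $O$. We call such a chart {\em adapted} to $O$.

\begin{lemma}\label{l:nest}
If $K,L$ are tame balls with $L\subset\Int K$ and $O\supset K$ is open, then $h(K)=L$ for some $h\in\HH(O)$.
\end{lemma}

\begin{proof}
In a chart of $K$ adapted to $O$, put $R_K=2\IB\setminus\Int K$ and $R_L=2\IB\setminus\Int L$. By (H1), both are $E$-manifolds and retracts of $2\IB$. By (H2), both are homeomorphic to $E$. Their closed subsets $\partial K\cup2\IS$ and $\partial L\cup2\IS$ are collared.

Take a homeomorphism of pairs $(K,\partial K)\to(L,\partial L)$. By (H3), its restriction to $\partial K$, together with the identity of $2\IS$, extends to a homeomorphism $R_K\to R_L$. Combine the two homeomorphisms and use the identity off $2\IB$.
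\end{proof}

A {\em packing in} an open set $\Omega\subset M$ is a disjoint family of tame balls contained in $\Omega$ that is vanishing in $M$. It is {\em dense} if its union is dense in $\Omega$. For every $\eta>0$, the members of a packing of diameter $\ge\eta$ form a discrete family. A packing $\A$ also has the following property.
\begin{enumerate}
\item[(P)] If $K\in\A$ is covered by a family $\U$ of open sets, then $K$ has a neighborhood $W$ such that every $A\in\A\setminus\{K\}$ meeting $W$ lies in a member of $\U$.
\end{enumerate}
Indeed, for $x\in K$ choose $\eta$ so that $O_d(x,2\eta)$ lies in a member of $\U$. Remove from $O_d(x,\eta)$ the members of $\A\setminus\{K\}$ of diameter $\ge\eta$. The union of the resulting open sets serves as $W$.

The next lemma adapts the radial shrinking of starlike sets in $\IR^n$; cf.\ \cite[\S8]{Dav}.

\begin{lemma}\label{l:shrink}
Let $\rho,\sigma$ be metrics on $M$, let $\e,\eta>0$, and let $\A$ be a packing in $\Omega$ with $\mesh_\rho\A\le\e$. There is $f\in\HH(\Omega)$ with $\rho(f,\id)\le2\e$ and $\mesh_\sigma f(\A)\le\eta$.
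\end{lemma}

\begin{proof}
The balls $K\in\A$ of $\sigma$-diameter $\ge\eta$ have a discrete family of open neighborhoods $O_K\subset\Omega$ of $\rho$-diameter $\le2\e$. It suffices to find $f_K\in\HH(O_K)$ with the following property: $K$, as well as every member of $\A$ not fixed pointwise by $f_K$, lies in $O_K$ and has an image of $\sigma$-diameter $\le\eta$. The map $f$ is then glued from the $f_K$.

Work in a chart of $K$ adapted to $O_K$. Choose $\delta\in(0,1)$ with $\diam_\sigma(\delta\IB)\le\eta$. By compactness of $[0,2]$ and a partition of unity, there is a continuous $m:\IS\to[1,\infty)$ such that
\begin{equation}\label{e:ray}
\sigma(r\theta,r'\theta)\le\eta/2\quad\text{if $r,r'\in[0,2]$ and $|r-r'|\le6/m(\theta)$.}
\end{equation}
Extend $m$ to $E\setminus\{0\}$ as a function constant on rays. The function $\Delta(x,y)=\max_{0\le s\le1}\sigma(sx,sy)$ is continuous and vanishes on the diagonal. So $K$ is covered by $\Int K$ and by open subsets of $2\IB\setminus\{0\}$ on which $\Delta\le\eta/2$ and $m$ varies by at most $1$.

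By (P), we can choose continuous functions $t_0>t_1>\cdots$ on $\IS$, with $1<t_k\le1+2^{-k}$, such that for every $A\in\A\setminus\{K\}$:
\begin{enumerate}
\item[(i)] if $A$ meets $T(t_0)$, then $A\subset2\IB$, and $\Delta(x,y)\le\eta/2$ and $|m(x)-m(y)|\le1$ for all $x,y\in A$;
\item[(ii)] if $A$ meets $T(t_{k+1})$, then $A\subset T(t_k)$.
\end{enumerate}
Define $u:E\setminus\IB\to[0,\infty)$ by $u(t_k(\theta)\theta)=k$, by linear interpolation along rays, and by $u=0$ off $T(t_0)$. Put
$$\mu=1-(1-\delta)\min\{1,u/m\}\ \text{ on $E\setminus\IB$},\qquad\mu=\delta\ \text{ on $\IB$}.$$
The function $\mu$ is continuous, since $u(x)\to\infty$ as $x$ tends to a point of $\IS$. It is positive, non-decreasing along rays, and equal to $1$ off $T(t_0)$. Hence $f_K(x)=\mu(x)x$ defines an element of $\HH(O_K)$, and $f_K(K)=\delta\IB$.

Let $A\ne K$ meet $T(t_0)$, and let $x,y\in A$. By (ii), $|u(x)-u(y)|\le2$. By (i), for every $a\ge0$,
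$$\Big|\min\Big\{1,\frac a{m(x)}\Big\}-\min\Big\{1,\frac a{m(y)}\Big\}\Big|\le\frac{|m(x)-m(y)|}{\max\{m(x),m(y)\}}\le\frac1{m(y)}.$$
Therefore $|\mu(x)-\mu(y)|\le3/m(y)$. Since $\|y\|\le2$, (i) and \eqref{e:ray} give
\[\sigma(f_K(x),f_K(y))\le\Delta(x,y)+\sigma(\mu(x)y,\mu(y)y)\le\eta.\qedhere\]
\end{proof}

\section{Matching two dense families of tame balls}\label{s:match}

In both lemmas of this section, $\rho$ is a metric on $M$, $\e>0$, and $\A,\BB$ are dense packings in an open set $\Omega$, each of $\rho$-mesh $\le\e$.

\begin{lemma}\label{l:forth}
For every discrete $\A'\subset\A$ there is $\phi\in\HH(\Omega)$ with $\rho(\phi,\id)\le4\e$ and $\phi(\A')\subset\BB$.
\end{lemma}

\begin{proof}
Choose a continuous $v:M\to[0,1]$ that vanishes off $\bigcup_{A\in\A'}\Int A$ and takes the value $1$ in each of these interiors. Put $\sigma(x,y)=\rho(x,y)+|v(x)-v(y)|$. Lemma~\ref{l:shrink} gives $g\in\HH(\Omega)$ with $\rho(g,\id)\le2\e$ and $\mesh_\sigma g(\BB)\le1/2$.

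Let $A\in\A'$. By density, there is $B_A\in\BB$ such that $g(B_A)$ meets $\{x\in\Int A:v(x)>1/2\}$. Then $v>0$ on the connected set $g(B_A)$, so $g(B_A)\subset\Int A$. Apply Lemma~\ref{l:nest} in a discrete family of neighborhoods of the balls $A\in\A'$, contained in $\Omega$ and of diameter $\le2\e$. Gluing gives $s\in\HH(\Omega)$ with $\rho(s,\id)\le2\e$ and $s(A)=g(B_A)$ for all $A\in\A'$. Take $\phi=g^{-1}s$.
\end{proof}

\begin{lemma}\label{l:step}
For every $\delta>0$ there are $\phi\in\HH(\Omega)$ and a discrete $\A^*\subset\A$ such that
\begin{enumerate}
\item $\rho(\phi,\id)\le41\e$ and $\phi(\A^*)\subset\BB$;
\item the sets $A$, $\phi(A)$, $B$, $\phi^{-1}(B)$ have $\rho$-diameter $\le\delta$ for all $A\in\A\setminus\A^*$ and $B\in\BB\setminus\phi(\A^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\min\{\delta,\e\}/5$. Let $\A'\subset\A$ and $\BB'\subset\BB$ be the discrete families of members of diameter $\ge\eta$. Lemma~\ref{l:forth} gives $\phi_1\in\HH(\Omega)$ with $\rho(\phi_1,\id)\le4\e$ and $\phi_1(\A')\subset\BB$.

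The families $\BB\setminus\phi_1(\A')$ and $\phi_1(\A\setminus\A')$ are dense packings of mesh $\le9\e$ in the open set $\Omega'=\Omega\setminus\bigcup\phi_1(\A')$. So the same lemma gives $\phi_2\in\HH(\Omega')$ with
$$\rho(\phi_2,\id)\le36\e,\qquad\phi_2(\BB'\setminus\phi_1(\A'))\subset\phi_1(\A).$$
Put $\psi=\phi_2^{-1}\phi_1$, $\BB^*=\BB'\cup\phi_1(\A')$ and $\A^*=\psi^{-1}(\BB^*)$. These two families are discrete, and $\A'\subset\A^*\subset\A$.

The remaining balls have diameter $<\eta$. Apply Lemma~\ref{l:shrink} to them, taking for $\sigma$ the pullback of $\rho$ by $\psi$ and by $\psi^{-1}$, respectively. We obtain $f\in\HH(\Omega\setminus\bigcup\A^*)$ and $g\in\HH(\Omega\setminus\bigcup\BB^*)$, both $2\eta$-close to the identity, such that
$$\mesh_\rho\psi f(\A\setminus\A^*)\le\eta,\qquad\mesh_\rho\psi^{-1}g(\BB\setminus\BB^*)\le\eta.$$
Let $\phi=g^{-1}\psi f$. Then $\phi(\A^*)=\BB^*$ and $\rho(\phi,\id)\le40\e+4\eta\le41\e$. Each of $g^{-1}$ and $f^{-1}$ increases diameters by at most $4\eta$, which proves (2).
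\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{s:main1}

(1) Given a nowhere dense set $F$, apply Lemma~\ref{l:pack} to $W=M\setminus\bar F$, with $B(O)$ a tame ball in $O$. The interiors of the resulting balls have a dense union. Its complement is a spongy set containing $F$.
\smallskip

(2) Let $\A,\BB$ be the dense packings in $M$ that define $S,S'$. Fix a complete metric $d\le1$ on $M$. We construct homeomorphisms $h_n$ and discrete families $\A_0\subset\A_1\subset\cdots\subset\A$ such that
\begin{enumerate}
\item[(a)] $h_n(\A_n)\subset\BB$;
\item[(b)] the sets $A$, $h_n(A)$, $B$, $h_n^{-1}(B)$ have $d$-diameter $\le2^{-n}$ for all $A\in\A\setminus\A_n$ and $B\in\BB\setminus h_n(\A_n)$;
\item[(c)] $h_{n+1}=h_n$ on $\bigcup\A_n$;
\item[(d)] $d(h_{n+1},h_n)$ and $d(h_{n+1}^{-1},h_n^{-1})$ are at most $41\cdot2^{-n}$.
\end{enumerate}
Start with $h_0=\id$ and $\A_0=\emptyset$. Given $h_n$ and $\A_n$, put
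$$\rho(x,y)=\max\{d(x,y),d(h_n(x),h_n(y))\}.$$
The families $\A\setminus\A_n$ and $h_n^{-1}(\BB)\setminus\A_n$ are dense packings in $M\setminus\bigcup\A_n$ of $\rho$-mesh $\le2^{-n}$. Lemma~\ref{l:step} with $\delta=2^{-n-1}$ provides $\phi$ and $\A^*$. Then $h_{n+1}=h_n\phi$ and $\A_{n+1}=\A_n\cup\A^*$ satisfy (a)--(d).

By (d) and Lemma~\ref{l:lim}, $h=\lim h_n$ is a homeomorphism. Tame balls have positive diameter, so (b) gives $\A=\bigcup_n\A_n$ and $\BB=\bigcup_nh_n(\A_n)$. By (c), $h(\A)=\BB$, and hence $h(S)=S'$.
\smallskip

(3) Enlarge a given nowhere dense set to a spongy set by (1), and apply (2). \qed

\section{Spaces without universal nowhere dense sets}\label{s:main3}

The continuum of Theorem~\ref{main3} is an inverse limit of connected sums of $3$-manifolds, like the spaces of Jakobsche \cite{Jak}. Here each summand occurs only finitely often, and this rules out universal sets. To retain homogeneity, we spread the copies of each summand evenly with respect to volume and permute them by the marriage theorem, following an idea of Lax \cite{Lax}.

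Every manifold below is a closed connected smooth $3$-manifold with a volume form and an unrelated Riemannian metric. A map is {\em conservative} if it is smooth and preserves the volume form. We use the following standard fact.
\begin{enumerate}
\item[(V)] If $W$ is open and connected, every conservative germ $(W,a)\to(W,b)$ is the germ of a conservative diffeomorphism with compact support in $W$.
\end{enumerate}
To see it, use charts in which the volume form is Euclidean. A divergence-free field on a ball is a curl, so it can be cut off by cutting off its potential. Doing this with constant fields moves $a$ to any point of $W$ in finitely many steps. A germ $\gamma$ fixing the origin is joined to the identity by the germs $\gamma(tx)/t$ and a path in $SL_3(\IR)$. One then cuts off the time-dependent field that generates this path of germs.

\begin{lemma}\label{l:perm}
Let $\Phi$ be a finite list of conservative diffeomorphisms of $M$, each $f\in\Phi$ having compact support in a connected open set $O_f$. Let $\e>0$. There are a finite $\e$-dense set $P\subset M$, a closed ball $D\subset\IR^3$ around $0$, and conservative embeddings $e_a:(D,0)\to(M,a)$, $a\in P$, with disjoint images, such that the following holds. For each $f\in\Phi$ there is a conservative diffeomorphism $f'$ with compact support in $O_f$ satisfying
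\begin{enumerate}
\item $d(f',f)<\e$ and $d((f')^{-1},f^{-1})<\e$;
\item $f'(P)=P$ and $f'e_a=e_{f'(a)}$ for all $a\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a long initial segment of a sequence of distinct points that is equidistributed with respect to volume. For each $a\in P$ fix a conservative germ $e_a:(\IR^3,0)\to(M,a)$. It suffices to treat one $f\in\Phi$ for all sufficiently long segments, and to obtain (2) for germs. The ball $D$ is chosen last.

Take a compact connected $3$-dimensional submanifold $N\subset O_f$ whose interior contains the support of $f$. Then $f(N)=N$. Put $Q=P\cap N$. Choose a small $\delta>0$ such that the $3\delta$-neighborhood of $N$ lies in $O_f$, and triangulate $N$ smoothly with mesh $<\delta$.

For a non-empty union $I$ of $3$-simplices, let $I^+$ be the union of the $3$-simplices meeting $I$. If the segment is long, then
$$|f(Q)\cap I|\le|Q\cap I^+|$$
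for all of the finitely many sets $I$. For $I=N$ this is an equality. For $I\ne N$, the set $I^+$ has larger volume than $I$ because $N$ is connected, and both the sequence and its image under $f$ are equidistributed. Hall's marriage theorem now gives a bijection $f(Q)\to Q$ moving points by less than $2\delta$.

Factor this bijection through a set that is very close to $f(Q)$ and disjoint from $P\cup f(Q)$. For each of the two factors, general position provides disjoint arcs of diameter $<3\delta$ in $O_f\setminus(P\setminus Q)$ joining corresponding points. Applying (V) in thin disjoint neighborhoods of these arcs, we realize the bijection by a conservative diffeomorphism $\phi$ with compact support in $O_f\setminus(P\setminus Q)$.

Using (V) again, correct $\phi$ in tiny balls around the points of $Q$ so that $f'=\phi f$ satisfies (2) for the germs at $a\in Q$. Near the points of $P\setminus Q$ the map $f'$ is the identity. Finally, $d(\phi,\id)<7\delta$, which gives (1) if $\delta$ is small.
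\end{proof}

Let $p_0<p_1<\cdots$ be the primes, and let $L_k$ be a lens space with fundamental group $\IZ/p_k$. Put $r_k=2^{-k}$. We construct manifolds $(M_k,d_k)$, starting with $M_0=S^3$, together with bonding maps $\pi^{k+1}_k:M_{k+1}\to M_k$ and finite lists $\Phi_k$ as in Lemma~\ref{l:perm}.
\smallskip

{\bf Inductive step.} By (V) and compactness, there is a finite list $\Gamma_k$ of conservative diffeomorphisms $f$ of $M_k$, each compactly supported in an open metric ball $O_f$, with the following property:
\begin{enumerate}
\item[($*$)] if $d_k(x,y)\le r_k$, then some $f\in\Gamma_k$ satisfies $d_k(f(x),y)<r_k/4$ and $O_f\subset O_{d_k}(x,3r_k)$.
\end{enumerate}
Let $\Phi_k$ consist of $\Gamma_k$ and, if $k>0$, of the lifts $\tilde f$, $f\in\Phi_{k-1}$, produced in the preceding step. Let $\Lambda_k\ge1$ be a Lipschitz constant for the members of $\Phi_k$ and their inverses. Apply Lemma~\ref{l:perm} to $\Phi_k$ with a number
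$$0<\e_k\le\min\{\e_{k-1}/2,\ r_k/(8\Lambda_k)\},\qquad\text{where }\e_{-1}=1.$$
We obtain a set $P_k$, a ball $D$, embeddings $e_a$ and maps $f'$.

The connected sum $D\#L_k$ is a collar attached to the complement $L_k^0$ of an open ball in $L_k$. Fix a smooth map $c:D\#L_k\to D$ that sends $L^0_k$ to $0$ and the rest diffeomorphically onto $D\setminus\{0\}$. Fix a volume form on $D\#L_k$ for which $c$ is conservative near the boundary. Obtain $M_{k+1}$ by replacing each $e_a(D)$ with a copy of $D\#L_k$. Let $\pi_k^{k+1}$ be $e_ac$ on these copies and the identity elsewhere. This is a smooth surjection with connected fibers. Choose the Riemannian metric $d_{k+1}$ so large that it is $1$-Lipschitz.

By Lemma~\ref{l:perm}(2), each $f'$ lifts to a conservative diffeomorphism $\tilde f$ of $M_{k+1}$ that permutes the inserted copies by identity maps. It satisfies $\pi_k^{k+1}\tilde f=f'\pi_k^{k+1}$, and it has compact support in the connected open set $O_{\tilde f}=(\pi_k^{k+1})^{-1}(O_f)$. This ends the inductive step.
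\smallskip

Let $X=\varprojlim M_k$, with projections $\pi_k$. They are closed surjections with connected fibers. So the preimages of connected open sets are connected, and they form a base of $X$. Thus $X$ is a Peano continuum.

\begin{claim}\label{c:lift}
For every $f\in\Gamma_k$ there is $\hat f\in\HH(\pi_k^{-1}(O_f))$ with $d_k(\pi_k\hat f,f\pi_k)\le r_k/4$.
\end{claim}

\begin{proof}
Put $f_k=f$ and $f_{l+1}=\tilde f_l$. Then $d_l(\pi_l^{l+1}f_{l+1}\pi_{l+1},f_l\pi_l)<\e_l$. As the bonding maps are $1$-Lipschitz, the uniform limits $\pi_j\hat f=\lim_l\pi^l_jf_l\pi_l$ define a continuous map $\hat f:X\to X$ with
$$d_l(\pi_l\hat f,f_l\pi_l)\le2\e_l\le r_l/4\qquad(l\ge k).$$
It is the identity off $\pi_k^{-1}(O_f)$. In the same way the maps $f_l^{-1}$ define a map $\check f$. Both $\pi_l\check f\hat f$ and $\pi_l\hat f\check f$ are within $2\e_l+2\Lambda_l\e_l\le r_l$ of $\pi_l$. Letting $l\to\infty$ gives $\check f=\hat f^{-1}$.
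\end{proof}

\begin{claim}\label{c:dense}
If $W\subset X$ is open and connected and $x\in W$, then $\HH(W)x$ is dense in $W$.
\end{claim}

\begin{proof}
First let $W=\pi_j^{-1}(W_j)$ with $W_j$ open and connected, and let $y\in W$. Take a continuum $J\subset W_j$ containing $\pi_j(x)$ and $\pi_j(y)$. Let $k\ge j$ be so large that the $4r_k$-neighborhood of $J$ lies in $W_j$. In the continuum $(\pi_j^k)^{-1}(J)$ choose a chain $\pi_k(x)=y_0,\dots,y_s=\pi_k(y)$ with steps of length $\le r_k/2$.

Put $x_0=x$. If $d_k(\pi_k(x_i),y_i)\le r_k/2$, apply ($*$) to the pair $\pi_k(x_i),y_{i+1}$ and put $x_{i+1}=\hat f(x_i)$. By Claim~\ref{c:lift}, $\hat f\in\HH(W)$ and $d_k(\pi_k(x_{i+1}),y_{i+1})\le r_k/2$. As $k\to\infty$, the endpoints $x_s$ converge to $y$.

For a general $W$, the case just treated shows that the closure of $\HH(W)x$ in $W$ is open. Hence it equals $W$.
\end{proof}

\begin{claim}
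The group $\HH(W)$ is transitive on every connected open set $W$. In particular, $X$ is homogeneous and strongly locally homogeneous.
\end{claim}

\begin{proof}
Fix a metric $d\le1$ on $X$ and points $x,y\in W$. We construct $g_n\in\HH(W)$ and connected open sets $W_n\subset W$ containing $g_n(x)$ and $y$, such that $W_n$ and $g_n^{-1}(W_n)$ have diameter $\le2^{-n}$, and $g_{n+1}g_n^{-1}\in\HH(W_n)$. Start with $g_0=\id$ and $W_0=W$.

Choose a connected open neighborhood $U\subset W_n$ of $y$ of diameter $\le2^{-n-1}$. By Claim~\ref{c:dense}, $ag_n(x)\in U$ for some $a\in\HH(W_n)$. Choose a connected open neighborhood $V$ of $x$ of diameter $\le2^{-n-1}$ with $ag_n(V)\subset U$. By the same claim, $b(y)\in ag_n(V)$ for some $b\in\HH(U)$. Put $g_{n+1}=b^{-1}ag_n$ and $W_{n+1}=g_{n+1}(V)\subset U$.

Both $(g_n)$ and $(g_n^{-1})$ are uniformly Cauchy. The limit of $(g_n)$ belongs to $\HH(W)$ and sends $x$ to $y$.
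\end{proof}

The next claim completes the proof of Theorem~\ref{main3}.

\begin{claim}
For every closed set $N\ne X$ there is a nowhere dense set $F\subset X$ that no homeomorphism of $X$ carries into $N$.
\end{claim}

\begin{proof}
For some $j$ the set $\pi_j(N)$ misses an open ball in $M_j$, of radius $\eta$ say. The bonding maps are $1$-Lipschitz surjections, so $\pi_k(N)$ misses a ball of radius $\eta$ for every $k\ge j$. Fix such a $k$ with $\e_k<\eta$. Then $\pi_k(N)$ misses a point of $P_k$, so $\pi_{k+1}(N)$ misses a copy of $L_k^0$.

We use \v Cech cohomology with coefficients in $\IZ/p_k$. For $l>k$ we have $H^1(L_l)=0$, so $\pi_l^{l+1}$ induces an isomorphism on $H^1$. By continuity, $H^1(X)\cong H^1(M_{k+1})$, which is a finite group. Collapsing everything outside the interior of our copy of $L_k^0$ gives a map $M_{k+1}\to L_k$. A generator of $H^1(L_k)$ pulls back to a non-zero class $\xi\in H^1(X)$ with $\xi|N=0$.

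Each non-zero class in $H^1(X)$ corresponds to a non-trivial principal $\IZ/p_k$-bundle. Since $X$ is a Peano continuum, this bundle has non-trivial monodromy along some loop. Subdivide the loop into paths lying in connected open sets over which the bundle is trivial. Replace each path by an arc, or a constant path, with the same endpoints in the same open set. The monodromy does not change. As there are only finitely many classes, we obtain a finite union of arcs $F$ for which the restriction $H^1(X)\to H^1(F)$ is injective.

The set $F$ is nowhere dense. Otherwise $X$ would have an open subset homeomorphic to $\IR$, and by homogeneity $X$ would be a circle. This is impossible, because $H^1(X;\IZ)=\varinjlim H^1(M_l;\IZ)=0$.

If $h(F)\subset N$ for a homeomorphism $h$ of $X$, then the non-zero class $h^*\xi$ vanishes on $F$, a contradiction.
\end{proof}

\begin{remark}\label{r:incomplete}
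A compressible subspace of $\IR$ may have no universal nowhere dense set. This follows by Sierpi\'nski's method of excluding homeomorphisms one at a time. Let $\IP$ be the set of irrationals, and let $\Gamma$ be the countable group of increasing affine maps with rational coefficients. Let $\F$ be the set of continuous injections $f:D_f\to\IP$, defined on uncountable $G_\delta$-sets $D_f\subset\IP$, such that $f(x)\notin\Gamma x$ for all $x\in D_f$.

Since $|\F|\le\mathfrak c=|D_f|$, transfinite induction gives points $x_f\in D_f$ for which all the orbits $\Gamma x_f$ and $\Gamma f(x_f)$, $f\in\F$, are distinct. Put $Y=\bigcup_f\Gamma x_f$. Every Cantor set $C\subset\IP$ is the domain of some $f\in\F$, because $\Gamma C$ is meager. So $Y$ meets every such $C$, and hence meets it in an uncountable set. The space $Y$ is compressible, being dense in $\IR$ and invariant under increasing piecewise linear homeomorphisms with rational coefficients.

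Given a nowhere dense set $N\subset Y$, let $\bar N$ be its closure in $\IR$ and take a Cantor set $C\subset\IP\setminus\Gamma\bar N$. Suppose a homeomorphism $h$ of $Y$ carries the nowhere dense set $C\cap Y$ into $N$. By Lavrentiev's theorem, $h|C\cap Y$ extends to an embedding $f$ of a $G_\delta$-subset of $C$ into $\bar N\cap\IP$. Then $f\in\F$ and $f(x_f)=h(x_f)\in Y$, contrary to the choice of the orbits.
\end{remark}

\end{document}
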